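\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}

\newcommand\e\varepsilon
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\Db{\overline{\mathbb D}}
\newcommand\So{\mathbb S^1}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Nirenberg problem on the circle]{A sharp obstruction for the Nirenberg problem on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which functions $h$ the equation
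$$(-\Delta)^\frac12u=he^u-1\ \hbox{in}\ \mathbb S^1$$
can be solved, that is, which functions are geodesic curvatures of conformal flat metrics on the disk. We find a new, non-local obstruction: the harmonic extension $H$ of a non-constant curvature has a disconnected superlevel set at a positive level. This obstruction is sharp for every $h$. It yields a necessary and sufficient condition, without any symmetry, sign or non-degeneracy assumption: a non-constant function is a curvature up to an additive constant if and only if some superlevel set of $H$ is disconnected. We also show that the equation is algebraic, with finitely many solutions, when $h$ is a non-constant trigonometric polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Nirenberg asked which functions on $\mathbb S^2$ are Gaussian curvatures of metrics conformal to the round one. In dimension one the question is which functions $h:\So\to\R$ are geodesic curvatures of flat metrics $e^{2u}|dz|^2$ on the closed unit disk $\Db$. For such a metric $u$ is harmonic, and its trace solves
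\begin{equation}\label{eq}
\Lambda u=he^u-1\quad\hbox{in}\;\So,\qquad\Lambda:=(-\Delta)^\frac12,
\end{equation}
see \cite{dmr}. We say that $h$ is a \emph{curvature} if \eqref{eq} has a solution. This is the case $K=0$ of the problem
\begin{equation}\label{eqK}
\begin{cases}-\Delta u=Ke^{2u}&\hbox{in}\;\D,\\ \partial_\nu u+1=he^u&\hbox{on}\;\So,\end{cases}
\end{equation}
where the Gaussian curvature $K$ is prescribed as well. Throughout the paper $K$ is a constant, $h\in C^{2,\alpha}(\So)$, and solutions belong to $C^{2,\alpha}(\Db)$. We denote by $H$ the harmonic extension of $h$, so that $\Lambda h=\partial_\nu H$. Superlevel sets of $H$ are always taken in $\Db$.

There are two classical necessary conditions for \eqref{eq}. The Gauss--Bonnet formula gives $\max h>0$. The Kazdan--Warner identity reads
\begin{equation}\label{kw}
\int_{\So}h'\,Z\,e^u=0\quad\hbox{for all }Z\in\operatorname{span}\{1,\cos\theta,\sin\theta\},
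\end{equation}
and it holds for \eqref{eqK} too, see \cite{jlmr}. Since $e^u$ is unknown, \eqref{kw} tells us only that a non-constant $h$ has at least two local maxima, as in the four-vertex theorem. If $h$ may be composed with an arbitrary diffeomorphism, the converse four-vertex theorem of Gluck and Dahlberg \cite{dgpv} produces a closed curve with that curvature. In \eqref{eq} the parametrization must be the conformal one, and the problem is much more rigid.

Sufficient conditions have been studied more extensively. Chang and Liu \cite{cl} solved \eqref{eq} for positive non-degenerate $h$ under an index condition. In the formulation of Ruiz \cite{r}, who also treats variable $K$, there is a solution if $h>0$ and $\nabla H$ vanishes somewhere in $\D$ but nowhere on $\So$. We refer to \cite{lh} for symmetric data, to \cite{z,g,s} for flow methods and to \cite{lrr} for $K<0$. The function $H$ also governs the loss of compactness. Solutions of bounded length can blow up only at boundary zeros of $\nabla H$ \cite{jlmr}, and Battaglia, Medina and Pistoia \cite{bmp} showed that they do so at generic such points. These results leave open what happens when the index condition fails. On $\mathbb S^2$, Chen and Li \cite{chl} gave a necessary and sufficient condition for a class of rotationally symmetric functions. We know of no such condition without symmetry, on $\mathbb S^2$ or on $\So$.

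In this paper we show that $H$ also gives an obstruction, and that the obstruction is sharp. Set
$$\tau(h):=\sup\big\{t\in\R:\ \{H>t\}\hbox{ is disconnected}\big\},\qquad\sup\emptyset:=-\infty.$$
Call \emph{peak} a local maximum point of $h$ at which $\Lambda h>0$. By the Hopf lemma, if $h$ is not constant then every component of $\{H>t\}$ contains a peak. For a Morse function, $\tau(h)$ is just the height of the second highest peak.

\begin{theorem}\label{main}
Let $h\in C^{2,\alpha}(\So)$ be non-constant.
\begin{enumerate}
\item[(i)] If $h$ is a curvature, then $\tau(h)>0$.
\item[(ii)] If $\{H>t\}$ is disconnected, then $h-t$ is a curvature.
\end{enumerate}
Hence $h+c$ is a curvature for some $c\in\R$ if and only if some superlevel set of $H$ is disconnected. In that case the infimum of these constants is $-\tau(h)$, and it is not attained.
\end{theorem}

Thus the optimal form of the condition $\max h>0$ is that the \emph{second} peak be positive. The heart of the theorem is part (i). It has a quantitative version, valid for every constant Gaussian curvature. Let $\ct_K(s)$ be the geodesic curvature of a circle of radius $s$ in the model surface $M_K$ of curvature $K$. It equals $1/s$, $\cot s$, $\coth s$ for $K=0,1,-1$.

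\begin{theorem}\label{obs}
Let $K\in\R$, let $h$ be non-constant and let $u$ solve \eqref{eqK}. If $R$ is the inradius of $(\Db,e^{2u}|dz|^2)$, then
$$\tau(h)\ge\ct_K(R).$$
In particular $h$ has at least two peaks. Moreover $\tau(h)>0$ if $K=0$, and $\tau(h)>1$ if $K=-1$.
\end{theorem}

This goes well beyond \eqref{kw}. The function $c+3\cos\theta+\cos2\theta$ has two non-degenerate maxima, but $\Lambda h=-1$ at $\theta=\pi$. So \eqref{eqK} has no solution, whatever $c$ and $K$ are. Remark \ref{powers} gives examples with any number of maxima.

Part (ii) of Theorem \ref{main} is contained in the next result, which removes the sign and non-degeneracy assumptions from the theorem of \cite{cl,r} recalled above.

\begin{theorem}\label{ex}
If $\{H>0\}$ is disconnected, or if $H$ has a critical point in $\D\cap\{H>0\}$, then $h$ is a curvature.
\end{theorem}

Together, the two theorems settle the problem for a large class of functions with no free constant.

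\begin{corollary}\label{morse}
Let $h$ be a Morse function with $\max h>0$, such that $\Lambda h\ne0$ at the critical points where $h>0$. Let $M$ and $m$ be the numbers of local maxima and of local minima of $h$ in $\{h>0,\ \Lambda h>0\}$. Then $h$ is not a curvature if $M\le1$, and it is a curvature if $M\ne m+1$. In particular, if $m=0$ (for instance if $h$ has no positive local minimum), then $h$ is a curvature if and only if $M\ge2$.
\end{corollary}

We do not give a criterion for the remaining case $M=m+1\ge2$. None can be based on these data alone, because Example \ref{example} exhibits a curvature and a non-curvature with the same $\nabla H$ and the same signs at all critical points. For a dense class of functions, however, the question reduces in every case to a finite system of quadratic equations.

\begin{theorem}\label{poly}
Let $h=\sum_{|j|\le n}h_jz^j$ be a real trigonometric polynomial of degree $n\ge2$. The solutions of \eqref{eq} are exactly the functions $u=-2\log|\psi|$, where $\psi=\sum_{k=0}^na_kz^k$ has no zeros in $\Db$ and
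\begin{equation}\label{alg}
h_j=\sum_{k=0}^{n-j}(1-j-2k)\,a_{k+j}\,\overline{a_k},\qquad j=0,\dots,n.
\end{equation}
There are at most $\frac1{2n-1}\binom{4n-4}{2n-2}$ solutions.
\end{theorem}

Let us describe the proofs. To each solution we attach a superharmonic extension $N$ of $h$, so that $\Lambda h>\partial_\nu N$ on the whole circle. For $K=0$ the function $-4N$ is the Laplacian of the conformal radius. It is a $P$-function in the sense of Payne; see \cite{cs} for the use of $P$-functions when both curvatures are constant. We then show that $\partial_\nu N\ge0$ wherever the osculating disk is inscribed in the surface. This is a boundary Schwarz lemma in the spirit of Burns and Krantz \cite{bk}. Two such disks are found by the bisection argument of Pestov and Ionin \cite{pi,pz}, which we adapt to immersed surfaces.

Theorem \ref{ex} follows from a min-max argument of the kind introduced in \cite{cy}. The difficulty is that concentration can really occur at boundary zeros of $\nabla H$. We overcome it by proving that the reduced functional is strictly subharmonic near such points. This rests on the positivity of the quadratic form $Q(h)$ found in \cite{bmp}. Theorem \ref{poly} comes from writing \eqref{eq} as a Wronskian identity. For other links between Liouville equations, integrable systems and Wronskians see \cite{al,aln}.

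Section 2 contains the proof of the obstruction. In Section 3 we set up the variational problem, in Section 4 we study it near concentration, and in Section 5 we prove Theorems \ref{ex} and \ref{main} and Corollary \ref{morse}. Section 6 deals with trigonometric polynomials.

\medskip

\section{Inscribed disks and the obstruction}

In this section $u$ solves \eqref{eqK} and $h$ is not constant. We put $g=e^{2u}|dz|^2$, $w=e^{-u}$ and
$$\rho:=\frac{1-|z|^2}w,\qquad N:=w-zw_z-\bar zw_{\bar z}-(1-|z|^2)w_{z\bar z}.$$
The function $\rho$ is the ratio between the line element of $g$ and the Poincar\'e line element $|dz|/(1-|z|^2)$.

\begin{lemma}\label{N}
We have $N\in C^1(\Db)$ and
\begin{equation}\label{rho}
|\nabla\rho|_g^2=4-4\rho N-K\rho^2\quad\hbox{in}\;\Db.
\end{equation}
On $\So$ we have $N=h$ and $\partial_\nu N<\Lambda h$.
\end{lemma}

\begin{proof}
The interior equation in \eqref{eqK} is $ww_{z\bar z}-|w_z|^2=K/4$. Differentiating it in $z$ shows that $\omega:=w_{zz}/w$ is holomorphic in $\D$. It is continuous on $\Db$. Hence
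\begin{align*}
N_z&=-zw_{zz}-(1-|z|^2)w_{zz\bar z}=-\omega\big(zw+(1-|z|^2)w_{\bar z}\big),\\
N_{z\bar z}&=-(1-|z|^2)|\omega|^2w.
\end{align*}
So $N$ belongs to $C^1(\Db)$ and is superharmonic. On $\So$ it equals $w-\partial_\nu w=e^{-u}(1+\partial_\nu u)=h$. As $h$ is not constant, $\omega\not\equiv0$. Therefore $N>H$ in $\D$, and the Hopf lemma gives $\partial_\nu N<\partial_\nu H$. Finally,
$$\frac{w^2}4|\nabla\rho|_g^2=\big|zw+(1-|z|^2)w_{\bar z}\big|^2=w^2-(1-|z|^2)wN-\frac K4(1-|z|^2)^2,$$
which is \eqref{rho}.
\end{proof}

Let $f:\Db\to M_K$ be the developing map of $g$. It is a local isometry and is locally injective up to the boundary, but it need not be injective. Let $d$ be the $g$-distance to $\So$, so that $R=\max d$. For $p\in\D$, let $\Pi(p)\subset\So$ be the compact set of nearest boundary points, which we call the \emph{feet} of $p$. We use the following standard facts about the cut locus of the boundary.

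\begin{enumerate}
\item[(a)] A foot $\xi$ is joined to $p$ by a unique shortest geodesic $[\xi,p]$, which is normal to $\So$. Its interior points have $\xi$ as their only foot. One has $d(p)<\pi/\sqrt K$ if $K>0$, and always $h(\xi)\le\ct_K(d(p))$. If equality holds, we say that $p$ is \emph{focal at} $\xi$.
\item[(b)] The points having a given foot $\xi$ fill a geodesic segment $(\xi,c(\xi)]$. The point $c(\xi)$ is focal at $\xi$ or has another foot. No other point is focal at $\xi$.
\item[(c)] The normal exponential map $E(\xi,s)$ of the curve $f|_{\So}$ is injective near $(\xi,0)$. It is also injective near $(\xi,d(p))$ if $\xi\in\Pi(p)$ and $p$ is not focal at $\xi$.
\item[(d)] Let $B_p\subset M_K$ be the open disk of center $f(p)$ and radius $d(p)$. The exponential map at $p$ gives a continuous map $\iota_p:\overline{B_p}\to\Db$ with $f\circ\iota_p=\mathrm{id}$, $\iota_p(B_p)\subset\D$ and $\iota_p(\overline{B_p})\cap\So=\Pi(p)$.
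\end{enumerate}

\begin{lemma}\label{two}
There are two points $q_1,q_2\in\D$, each focal at one of its feet, with $\Pi(q_1)\cap\Pi(q_2)=\emptyset$.
\end{lemma}

\begin{proof}
Let $p$ have at least two feet, and let $J$ be a \emph{gap} of $p$, that is, a component of $\So\setminus\Pi(p)$. Call $\xi',\xi''$ its endpoints. We first claim that
\begin{equation}\label{gap}
\Pi(c(\xi))\subset J\quad\hbox{for all}\;\xi\in J.
\end{equation}
We may assume that $q=c(\xi)$ has at least two feet. Note that $q\ne p$. By (a), neither $p$ nor $q$ is interior to a segment joining a point to one of its feet. Suppose that a segment from $q$ to one of its feet met $[\xi',p]\cup[p,\xi'']$. Then, by (a), the two segments involved would have the same foot. So one would contain the other, which is impossible. Hence all the segments from $q$ to its feet lie on the same side of the cross-cut $[\xi',p]\cup[p,\xi'']$ as $\xi$. This proves \eqref{gap}.

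Next we show that some point $q$ with $\Pi(q)\subset J$ is focal at one of its feet. Let $p_0=p$ and $J_0=J$. Given a gap $J_n$ of $p_n$, let $\xi_n$ be its midpoint and $p_{n+1}=c(\xi_n)$. If $p_{n+1}$ is focal at $\xi_n$, we are done by \eqref{gap}. Otherwise, by (b) and (c), $\xi_n$ is an isolated foot of $p_{n+1}$ and not the only one. By \eqref{gap}, $p_{n+1}$ then has a gap $J_{n+1}$ with endpoint $\xi_n$ such that $\overline{J_{n+1}}\subset J_n$ and $|J_{n+1}|\le|J_n|/2$. If the process never stops, the arcs $J_n$ shrink to a point $\xi\in J$, and a subsequence of $p_n$ converges to some $q$ whose distance from $\xi$ is $d(q)$. The map $E(\cdot,d(p_n))$ takes the same value $f(p_n)$ at the two endpoints of $J_n$. By (c), $d(q)>0$ and $q$ is focal at $\xi$. Then $q=c(\xi)$, and $\Pi(q)\subset J$ by \eqref{gap}.

Now let $p$ be a maximum point of $d$. It has at least two feet, because $d$ increases when one moves away from a unique foot. On any arc contained in $\Pi(p)$ the curve $f|_{\So}$ runs along $\partial B_p$, so $h=\ct_K(d(p))$ there. In particular $\Pi(p)\ne\So$. If $p$ has two gaps, we apply the previous step to both. If it has only one, then $\Pi(p)$ is a non-trivial arc and $p$ is focal at each of its feet. We then take $q_1=p$ and find $q_2$ from the gap.
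\end{proof}

\begin{lemma}\label{sign}
If $q$ is focal at $\xi$, then $\Lambda h(\xi)>0$.
\end{lemma}

\begin{proof}
Put $\kappa=h(\xi)=\ct_K(d(q))$ and $\Theta(\sigma)=\sqrt{4-4\kappa\sigma-K\sigma^2}$. Let $\gamma(s)$ parametrize $[\xi,q]$ by arc length, with $\gamma(0)=\xi$.

Let $\rho_0(s)$ be the ratio between the metric of $B_q$ and its Poincar\'e metric, at distance $s$ from $\partial B_q$. In a conformal parametrization of $B_q$ with the origin at the center, $w$ is an affine function of $|z|^2$, so $N\equiv\kappa$. Therefore \eqref{rho} gives $\rho_0(0)=0$ and $\rho_0'=\Theta(\rho_0)$ for small $s$. The Schwarz--Pick lemma, applied to the conformal map $\iota_q:B_q\to\D$, gives
\begin{equation}\label{sp}
\rho(\gamma(s))\ge\rho_0(s).
\end{equation}

Suppose that $\partial_\nu N(\xi)<0$. Then $N(\gamma(s))>\kappa$ for small $s>0$, and \eqref{rho} yields $(\rho\circ\gamma)'<\Theta(\rho\circ\gamma)$. Integrating, we find
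$$\int_0^{\rho(\gamma(s))}\frac{d\sigma}{\Theta(\sigma)}<s=\int_0^{\rho_0(s)}\frac{d\sigma}{\Theta(\sigma)},$$
which contradicts \eqref{sp}. So $\partial_\nu N(\xi)\ge0$, and Lemma \ref{N} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}]
Let $q$ be focal at $\xi$ and let $\kappa=h(\xi)=\ct_K(d(q))\ge\ct_K(R)$. Let $I\ne\So$ be the component of $\{h=\kappa\}$ containing $\xi$. It is a point or a closed arc. Along $I$ the curve $f|_{\So}$ follows $\partial B_q$, and $\iota_q\circ f=\mathrm{id}$ on $I$ by continuation, since $f$ is locally injective. So $I\subset\Pi(q)$, the point $q$ is focal at every point of $I$, and $\Lambda h>0$ on $I$ by Lemma \ref{sign}.

We claim that $h<\kappa$ at points arbitrarily close to $I$, on both sides. Near an endpoint $\eta$ of $I$, write the curve as a graph $r=d(q)+\varphi$ in polar coordinates about $f(q)$. Then $\varphi=\varphi'=0$ at $\eta$. Also $\varphi\ge0$ near $\eta$. Indeed, if $f(\eta')\in B_q$ for some $\eta'\in\So$ close to $\eta$, then $\eta'$ and $\iota_q(f(\eta'))\in\D$ would be distinct points near $\eta$ with the same image. If $h\ge\kappa$ on an outer one-sided neighborhood of $\eta$, the formula for the curvature of a graph gives $\varphi''\le C(\varphi+|\varphi'|)$ there. The one-dimensional Hopf lemma then forces $\varphi\equiv0$ on that side, against the maximality of $I$. The claim follows.

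Thus $I$ lies in the interior of a closed arc $I'$, as close to $I$ as we wish, such that $\Lambda h>0$ on $I'$ and $h<\kappa$ at its endpoints. For small $\e$ we have $\partial_rH>0$ in the box
$$S=\{r\eta:\ 1-\e\le r\le1,\ \eta\in I'\}.$$
So $\max_SH\ge\kappa$, and this maximum is not attained on the relative boundary of $S$ in $\Db$.

By Lemma \ref{two} there are two disjoint boxes $S_1,S_2$ of this kind, say with $\max_{S_1}H\le\max_{S_2}H$. For $t$ slightly below $\max_{S_1}H$, the set $\{H>t\}$ meets both boxes and avoids the relative boundary of $S_1$. Hence it is disconnected, and $\tau(h)\ge\max_{S_1}H\ge\ct_K(R)$.
\end{proof}

\begin{remark}\label{powers}
Let $h>0$ be a Morse function with a unique global maximum point. If $\xi$ is any other local maximum point, then
$$\Lambda(h^p)(\xi)=\frac1\pi\int_{\So}\frac{h(\xi)^p-h(z)^p}{|\xi-z|^2}\,|dz|\le Cp\,h(\xi)^p-c\,t^p$$
for some $t>h(\xi)$ and $c>0$. So for large $p$ the function $h^p$ has a single peak and is not a curvature.
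\end{remark}

\begin{remark}
A sufficient condition for \eqref{eqK} with $K>0$, involving only the sign changes of $\partial_\nu H$ when $K$ is constant, is stated in \cite[Theorem 1.1 (iii)]{s}. Read literally, it conflicts with Theorem \ref{obs}, but also with \eqref{kw}. Indeed, for $h=c+6\cos\theta+\cos3\theta$ the function $\partial_\nu H$ changes sign six times, while $h'\sin\theta\le0$. Some further hypothesis is therefore needed there.
\end{remark}

\medskip

\section{The variational problem}

From now on $K=0$ and $h$ is not constant. We write $\hat u_j$ for Fourier coefficients and $\fint$ for the average over $\So$. Let $X=H^{1/2}(\So)/\R$, and set
$$\|u\|^2=\sum_j|j||\hat u_j|^2,\qquad\|\mu\|_*^2=\sum_{j\ne0}\frac{|\hat\mu_j|^2}{|j|}.$$
On densities with zero average $\|\cdot\|_*$ is the dual norm, and it is controlled by the $L^p$ norm for each $p>1$. Define
$$F_k(u):=\exp\Big(-\frac12\|u\|^2-\fint u\Big)\fint ke^u,\qquad F:=F_h.$$
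By Trudinger's inequality, $u\mapsto e^u$ is real analytic and compact from $H^{1/2}$ into every $L^p$, $p<\infty$. So $F_k(u)$ is real analytic in $(k,u)\in L^{4/3}\times X$. A critical point of $F_k$ at a positive level satisfies $\Lambda u+1=ke^u/\fint ke^u$. For $k=h$, adding a constant gives a solution of \eqref{eq}, which is regular by a standard bootstrap.

For $a\in\D$ let
$$\phi_a(z)=\frac{z+a}{1+\bar az},\quad P_a(z)=\frac{1-|a|^2}{|z-a|^2},\quad U_a=\log P_a,\quad T_av=v\circ\phi_{-a}+U_a,\quad h_a=h\circ\phi_a.$$
The map $T_a$ is an affine isometry of $X$, and $T_av$ is continuous in $(a,v)$. A direct computation (compare \cite{cl}) gives
\begin{equation}\label{inv}
F(T_av)=F_{h_a}(v),\qquad F(U_a)=H(a),\qquad\|U_a-U_b\|^2=-2\log\big(1-|\phi_{-a}(b)|^2\big).
\end{equation}
In particular,
\begin{equation}\label{lip}
|a-b|\le C\|U_a-U_b\|,\qquad|F(u)-H(a)|\le C\|u-U_a\|\quad\hbox{if}\;\|u-U_a\|\le1.
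\end{equation}

Every $u\in X$ can be written as $T_av$ with $v$ \emph{balanced}, meaning that $\fint ze^v=0$; see \cite{cl}. For balanced $v$, the improved Lebedev--Milin inequality of \cite{ops} states that $F_1(v)\le e^{-\|v\|^2/4}$. Hence
\begin{equation}\label{ops}
|F(T_av)|\le\|h\|_{L^\infty}e^{-\|v\|^2/4}\quad\hbox{if $v$ is balanced.}
\end{equation}

\begin{lemma}\label{ps}
Assume that \eqref{eq} has no solution. If $F(u_n)\to t>0$ and $F'(u_n)\to0$, then along a subsequence there are $a_n\to\xi\in\So$ such that $h(\xi)=t$ and $\|u_n-U_{a_n}\|\to0$.
\end{lemma}

\begin{proof}
Write $u_n=T_{a_n}v_n$ with $v_n$ balanced and of zero average. By \eqref{ops} we may assume that $v_n\rightharpoonup v$ and $a_n\to a\in\Db$. Then $h_{a_n}\to k$ in $L^2$, where $k=h_a$ if $a\in\D$ and $k\equiv h(a)$ if $a\in\So$. We have $\fint h_{a_n}e^{v_n}\ge F(u_n)\to t$ and
$$\Big\|\Lambda v_n+1-\frac{h_{a_n}e^{v_n}}{\fint h_{a_n}e^{v_n}}\Big\|_*\to0.$$
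So $v_n\to v$ strongly, and $v$ is a critical point of $F_k$ at level $t$. If $a\in\D$, then $T_av$ gives a solution of \eqref{eq}. Hence $a\in\So$ and $k$ is a positive constant. By the classification of solutions with constant curvature \cite{ou,dmr}, $v=U_b$ for some $b$, and $b=0$ because $v$ is balanced. Thus $v=0$ in $X$ and $t=h(a)$.
\end{proof}

For a compact set $Y\subset\So$ we shall use the open sets
$$\mathcal N_\delta(Y):=\big\{u\in X:\ \|u-U_a\|<\delta\ \hbox{for some $a\in\D$ with}\ \dist(a,Y)<\delta\big\}.$$
By \eqref{lip}, $\mathcal N_\delta(Y)$ and $\mathcal N_\delta(Y')$ are disjoint if $Y\cap Y'=\emptyset$ and $\delta$ is small.

\medskip

\section{Estimates on the reduced functional}

Let $X_0=\{v\in X:\hat v_{\pm1}=0\}$. Since
$$F_1(v)=1-\frac12\sum_{j\ne0}(|j|-1)|\hat v_j|^2+O(\|v\|^3),$$
there is a closed ball $\mathbf B\subset X_0$, centered at $0$, on which $F_k$ is strictly concave for all $k$ near $1$ in $L^{4/3}$. By the implicit function theorem, its maximum point on $\mathbf B$ is interior and depends analytically on $k$. If $k=1+\ell$ with $\fint\ell=0$, this point has coefficients $\hat\ell_j/(|j|-1)$ to first order. Therefore
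$$\max_{\mathbf B}F_{1+\ell}=1+\mathcal Q(\ell)+\mathcal R(\ell),\qquad\mathcal Q(\ell):=\sum_{j\ge2}\frac{|\hat\ell_j|^2}{j-1},$$
where $\mathcal R$ is analytic and vanishes to third order at $0$. Both $\mathcal Q$ and $\mathcal R$ are invariant under rotations.

Fix $\xi\in\So$ with $t:=h(\xi)>0$. As $a\to\xi$, the function $\ell_a:=h_a/H(a)-1$ tends to $0$ in $L^{4/3}$. For $a$ near $\xi$ we may thus define
\begin{equation}\label{Gamma}
\Gamma(a):=\max_{v\in\mathbf B}F(T_av)=H(a)+\frac{G(a)}{H(a)}+H(a)\mathcal R(\ell_a),\qquad G(a):=\mathcal Q(h_a).
\end{equation}
After a rotation $\xi=1$. We use the conformal coordinate $\zeta=x+iy$, $y\ge0$, given by $a=(1+i\zeta)/(1-i\zeta)$. Then $\xi$ corresponds to $\zeta=0$, and $1-|a|^2=4y(1+O(|\zeta|))$. In the next lemma derivatives are taken with respect to $\zeta$.

\begin{lemma}\label{red}
Near $\zeta=0$ the function $\Gamma$ is $C^2$ for $y>0$ and $C^1$ up to $y=0$. On $y=0$ we have $\Gamma=H$ and $\nabla\Gamma=\nabla H$. If $\nabla H(\xi)=0$, there are $\beta,\gamma>0$ such that, near $\zeta=0$,
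\begin{equation}\label{deg}
\Gamma=H+\beta y^2+o(|\zeta|^2),\qquad\Delta\Gamma\ge4\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde h(s)=h\big(\frac{1+is}{1-is}\big)$ for $s\in\R$. Then $\tilde h'=O((1+|s|)^{-2})$ and $\tilde h''=O((1+|s|)^{-3})$. Up to a rotation, $h_a$ is the function $s\mapsto\tilde h(x+ys)$, the circle being identified with $\R$ endowed with the measure $ds/(\pi(1+s^2))$. The functions
$$\tilde h(x+ys)-\tilde h(x),\qquad y\nabla_\zeta\big[\tilde h(x+ys)\big],\qquad y^2\nabla_\zeta^2\big[\tilde h(x+ys)\big]$$
are bounded by $C\min\{1,y(1+|s|)\}$, whose $L^{4/3}$ norm is $O(y^{3/4})$. So, in this parametrization, $\|\nabla^i\ell_a\|_{L^{4/3}}=O(y^{3/4-i})$ for $i=0,1,2$. It follows that
\begin{equation}\label{rough}
G=O(y^{3/2}),\qquad\nabla G=O(y^{1/2}),\qquad\nabla^i\big(H\mathcal R(\ell_a)\big)=O(y^{9/4-i}),\quad i=0,1,2.
\end{equation}
This proves the first two assertions.

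Assume now that $\nabla H(\xi)=0$, so that $|\nabla H(z)|\le C|z-\xi|$. Put $r=|a-\xi|$, and let $k_j$ be the Fourier coefficients of $h_a$. On $\{|z|\le1/2\}$ we have $|H\circ\phi_a-H(a)|\le Cyr$. Hence
\begin{equation}\label{low}
k_j=o(y)\quad\hbox{as $a\to\xi$, for each fixed $j\ge1$.}
\end{equation}
By conformal invariance of the dual norm,
$$G_0:=\sum_{j\ge1}\frac{|k_j|^2}j=\frac12\|\mu_a\|_*^2,\qquad\mu_a:=(h-H(a))P_a.$$
Let $\chi(z)=(h(z)-t)/|z-\xi|^2$. This function is bounded and not identically zero. It has zero average because $\Lambda h(\xi)=0$. Thus $\|\chi\|_*>0$; in fact $\|\chi\|_*^2$ is a positive multiple of the quantity $Q(h)$ of \cite{bmp}.

Away from $\xi$, the quotient $\mu_a/(1-|a|^2)$ converges uniformly to $\chi$. Testing $\mu_a$ against a fixed smooth function that vanishes near $\xi$ and is not orthogonal to $\chi$, we get $G_0\ge cy^2$. By \eqref{low}, for each $J\ge2$ we have $|G-G_0|\le o(y^2)+G_0/(J-1)$. Therefore
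\begin{equation}\label{GG}
G=(1+o(1))G_0\ge cy^2.
\end{equation}
Moreover,
$$\frac{|\mu_a(z)|}{1-|a|^2}\le C\Big(1+\frac r{|z-a|}\Big).$$
On $\{|z-a|\ge r\}$ we use dominated convergence. On $\{|z-a|<r\}$ the $L^2$ norms of $\mu_a$ and $y\chi$ are $O(ry^{1/2})$. We obtain $\mu_a=(1-|a|^2)\chi+o(r)$ in $L^2$, so that
$$G=8\|\chi\|_*^2\,y^2+o(r^2).$$
Together with \eqref{Gamma} and \eqref{rough}, this gives the first part of \eqref{deg}.

For the second part, note that $G(\phi_a(b))=\mathcal Q(h_a\circ\phi_b)$, and that $y^2\Delta G(a)$ is the value of $\partial_b\partial_{\bar b}$ of this function at $b=0$. For $j\ge2$, the $j$-th coefficient of $h_a\circ\phi_b$ is
$$k_j+b(j+1)k_{j+1}-\bar b(j-1)k_{j-1}-|b|^2j^2k_j+\dots,$$
where we omit multiples of $b^2$ and $\bar b^2$ and terms of higher order. Consequently
\begin{align*}
y^2\Delta G&=\sum_{j\ge2}\frac{(j+1)^2|k_{j+1}|^2+(j-1)^2|k_{j-1}|^2-2j^2|k_j|^2}{j-1}\\
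&=|k_1|^2-6|k_2|^2+\sum_{j\ge3}\frac{2j\,|k_j|^2}{(j-1)(j-2)}\ \ge\ 2G-8|k_2|^2.
\end{align*}
By \eqref{low} and \eqref{GG}, $\Delta G\ge c>0$ near $\xi$. Since $H$ is harmonic, \eqref{Gamma} and \eqref{rough} give $\Delta\Gamma=\Delta G/H+o(1)$.
\end{proof}

The next statement replaces the usual non-degeneracy assumptions.

\begin{proposition}\label{local}
Let $\xi\in\So$, $t=h(\xi)>0$, and let $V$ be a neighborhood of $\xi$ in $\Db$. There is $\delta>0$ such that every $u\in\mathcal N_\delta(\{\xi\})$ with $F(u)>t$ can be joined within $\{F>t\}$ to some $U_a$ with $a\in V\cap\D$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $\Gamma$.} Let $u\in\mathcal N_\delta(\{\xi\})$. By \eqref{inv}, the function $b\mapsto\|u-U_b\|$ attains its minimum at some $a_0\in\D$, and $|a_0-\xi|\le C\delta$ by \eqref{lip}. Write $u=T_{a_0}v$. Then $\|v\|<\delta$, and $\|v\|\le\|v-U_b\|$ for all $b$. Differentiating at $b=0$ gives $v\in X_0$. So $v\in\mathbf B$ if $\delta$ is small.

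By concavity, $u$ is joined within $\{F>t\}$ to the point realizing $\Gamma(a_0)$. For the same reason, if $H(a)>t$, the point realizing $\Gamma(a)$ is joined within $\{F>t\}$ to $U_a$. It is therefore enough to prove the following claim.

\emph{For every small $r>0$, each $\zeta_0=x_0+iy_0$ close enough to $0$ with $y_0>0$ and $\Gamma(\zeta_0)>t$ can be joined, within $\{\Gamma>t\}\cap\{|\zeta|\le2r\}$, to a point where $H>t$.}

The path is allowed to reach the axis $y=0$. There $H=\Gamma>t$, and we can stop just before.

\emph{Step 2: the case $\nabla H(\xi)\ne0$.} Move from $\zeta_0$ in the direction of $\nabla H(0)$. By Lemma \ref{red}, $\Gamma$ increases. Either we reach the axis, or we travel a distance $r$ and arrive at a point where $H>t$.

\emph{Step 3: the case $\nabla H(\xi)=0$.} Now
$$H=t+p_0+o(|\zeta|^2),\qquad\Gamma=t+p+o(|\zeta|^2),\qquad p=p_0+\beta y^2,$$
where $p_0$ is a harmonic quadratic form. Assume $|\zeta_0|\le r/2$, and let $\Omega$ be the component of $\{\Gamma>t\}\cap\{|\zeta|<r,\ y>0\}$ containing $\zeta_0$. We argue as in the non-degeneracy lemma for the obstacle problem \cite{c}. The function $\Gamma-t-\gamma|\zeta-\zeta_0|^2$ is subharmonic in $\Omega$ and positive at $\zeta_0$. So it is positive at some $\zeta_1\in\partial\Omega$. Since $\Gamma(\zeta_1)>t$, the point $\zeta_1$ lies on the boundary of the half-disk, and it is joined to $\zeta_0$ within $\{\Gamma>t\}$. If it is on the axis we are done. Otherwise $|\zeta_1|=r$, and for small $r$
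$$p(\zeta_1)\ge\gamma r^2/5.$$

Suppose that $p_0\ne0$. Let $\eta=\min\{\gamma/5,\max_{|\zeta|=1}p_0\}>0$. Modulo $\zeta\sim-\zeta$, the set $\{|\zeta|=r,\ p\ge\eta r^2\}$ is connected, because $p$ is a quadratic form. It contains $\zeta_1$ and a maximum point $\zeta_2$ of $p_0$ on the circle $|\zeta|=r$. We follow it from $\zeta_1$ until we reach either $\zeta_2$ or the axis. For small $r$ we have $\Gamma>t$ along the way and $H>t$ at the end.

Suppose that $p_0=0$. Then $\zeta_1$ lies in a sector $\{y\ge\eta|\zeta|,\ 0<|\zeta|\le r\}$, with $\eta\in(0,1/\sqrt2)$ independent of $r$. For small $r$ we have $\Gamma>t$ in this whole sector. If $H\le t$ there, then $t-H$ is a non-negative, non-constant harmonic function in the quarter-disk $\{|x|<y,\ |\zeta|<r\}$. The Hopf lemma in the variable $\zeta^2$ gives $t-H(iy)\ge cy^2$ for small $y$, contradicting $p_0=0$. So the sector contains a point where $H>t$.
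\end{proof}

\medskip

\section{The min-max argument: proof of Theorem \ref{main}}

\begin{proposition}\label{inj}
Assume that \eqref{eq} has no solution, and let $t_0\ge0$. If $a,b\in\D$ lie in different components of $\{H>t_0\}$, then $U_a$ and $U_b$ lie in different components of $\{F>t_0\}$.
\end{proposition}

\begin{proof}
Suppose not. Let $A$ be the component of $\{H>t_0\}$ containing $a$, and let $B$ be the union of the other components. Let $t^*$ be the supremum of the numbers $t$ such that some path in $\{F>t\}$ joins $\{U_p:p\in A\cap\D\}$ to $\{U_p:p\in B\cap\D\}$. Then $t_0<t^*\le\|h\|_{L^\infty}$. Let $\mathcal A$ and $\mathcal B$ be the unions of the components of $\{F>t^*\}$ which meet the first and the second of these two sets, respectively. By the definition of $t^*$, they are disjoint.

\emph{Step 1: $\{F>t^*\}=\mathcal A\cup\mathcal B$.} Let $\mathcal C$ be a component of $\{F>t^*\}$. Apply Ekeland's principle to the bounded continuous function equal to $F$ on $\mathcal C$ and to $t^*$ elsewhere. We get $u_n\in\mathcal C$ with $F(u_n)\to\sup_{\mathcal C}F>t^*$ and $F'(u_n)\to0$. By Lemma \ref{ps} and \eqref{lip}, for large $n$ the segment from $u_n$ to some $U_{a_n}$ lies in $\{F>t^*\}$. Then $U_{a_n}\in\mathcal C$ and $H(a_n)>t^*$, so $a_n\in A\cup B$.

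\emph{Step 2: two disjoint open sets.} The set $Y=\{\xi\in\So:h(\xi)=t^*\}$ is the disjoint union of the compact, possibly empty, sets $Y_A=Y\cap A$ and $Y_B=Y\cap B$. By Proposition \ref{local} and compactness, for small $\delta$ we have
$$\mathcal N_\delta(Y_A)\cap\{F>t^*\}\subset\mathcal A,\qquad\mathcal N_\delta(Y_B)\cap\{F>t^*\}\subset\mathcal B,\qquad\mathcal N_\delta(Y_A)\cap\mathcal N_\delta(Y_B)=\emptyset.$$
So the open sets $\mathcal A'=\mathcal A\cup\mathcal N_\delta(Y_A)$ and $\mathcal B'=\mathcal B\cup\mathcal N_\delta(Y_B)$ are disjoint.

\emph{Step 3: a path joining them.} For small $\e>0$, take a path in $\{F>t^*-\e\}$ as in the definition of $t^*$, and let $U_p$, $p\in A$, be its initial point. The component of $\{H>t^*-\e\}$ containing $p$ lies in $A$. By the maximum principle it contains a point $\xi\in\So$. Either $h(\xi)>t^*$, or $t^*-\e<h(\xi)\le t^*$. In the second case $\dist(\xi,Y_A)<\delta/2$, provided $\e$ is small. Moving $p$ towards $\xi$ inside this component, we prolong the path so that it starts in $\mathcal A\cup\mathcal N_{\delta/2}(Y_A)$. In the same way we make it end in $\mathcal B\cup\mathcal N_{\delta/2}(Y_B)$.

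By Lemma \ref{ps}, $\|F'\|$ is bounded away from $0$ outside $\mathcal N_{\delta/4}(Y)$ at levels close to $t^*$. Hence, for small $\e$, the quantitative deformation lemma \cite[Lemma 2.3]{w} gives a continuous deformation of $X$ with three properties:
\begin{itemize}
\item $F$ does not decrease along it;
\item it moves each point by at most $\delta/8$;
\item it carries $\{F\ge t^*-\e\}\setminus\mathcal N_{\delta/2}(Y)$ into $\{F\ge t^*+\e\}$.
\end{itemize}
The deformed path starts in $\mathcal A'$ and ends in $\mathcal B'$. It is contained in $\{F>t^*\}\cup\mathcal N_\delta(Y)=\mathcal A'\cup\mathcal B'$. This contradicts its connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Positive constants are curvatures, so we may assume that $h$ is not constant. Suppose that \eqref{eq} has no solution.

Assume first that $a,b\in\D$ lie in different components of $\{H>0\}$. The path $u_s=\log((1-s)P_a+sP_b)$ joins $U_a$ to $U_b$. It stays in $\{F>0\}$, because $\fint he^{u_s}=(1-s)H(a)+sH(b)>0$. This contradicts Proposition \ref{inj}.

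Assume next that $\nabla H(a_0)=0$ and $t_0=H(a_0)>0$ for some $a_0\in\D$. Near $a_0$, the set $\{H>t_0\}$ consists of at least two sectors, separated by sectors in which $H<t_0$. Different positive sectors belong to different components of $\{H>t_0\}$. Otherwise a Jordan curve through $a_0$ on which $H\ge t_0$ would enclose a negative sector, against the minimum principle. On the other hand $F'(U_{a_0})\ne0$, since there is no solution. So $U_{a_0}$ has a neighborhood whose intersection with $\{F>t_0\}$ is connected. This again contradicts Proposition \ref{inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Theorem \ref{obs} with $K=0$. Part (ii) is Theorem \ref{ex} applied to $h-t$. The last assertions follow because $\tau(h+c)=\tau(h)+c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{morse}]
If $h$ is a curvature, then $\{H>t\}$ is disconnected for some $t>0$. Each component contains a peak, so $M\ge2$.

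If $h$ is not a curvature, then by Theorem \ref{ex} the set $\{H>0\}$ is connected and contains no interior critical point of $H$. It is simply connected by the minimum principle, so its Euler characteristic is $1$. We compute this number by Morse theory with boundary \cite{m}. As $t$ decreases to $0$, the homotopy type of $\{H>t\}$ changes only at critical points of $h$ where $\partial_\nu H>0$. A local maximum adds a $0$-cell and a local minimum adds a $1$-cell. Hence $M-m=1$.

Finally $M\ge1$, because a global maximum point is a peak. This gives the statement for $m=0$.
\end{proof}

\medskip

\section{Polynomial curvatures: proof of Theorem \ref{poly}}

Let $u$ be harmonic in $\D$, let $\tilde u$ be a harmonic conjugate, and put $\psi=e^{-(u+i\tilde u)/2}$. This function has no zeros in $\Db$, and $u$ determines it up to a unimodular factor. Define $\psi^*(z)=z\,\overline{\psi(1/\bar z)}$ for $|z|\ge1$. It is holomorphic and zero-free outside the disk, with a simple pole at infinity. On $\So$ we have
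$$e^{-u}(1+\partial_\nu u)=|\psi|^2-2\operatorname{Re}(z\psi'\bar\psi)=\psi\,(\psi^*)'-\psi'\psi^*.$$
So \eqref{eq} is equivalent to
\begin{equation}\label{wr}
\psi\,(\psi^*)'-\psi'\psi^*=h\quad\hbox{on}\;\So.
\end{equation}
If $\psi$ is a polynomial of degree at most $n$, comparing coefficients turns \eqref{wr} into \eqref{alg}.

We show that $\psi$ is always such a polynomial. By \eqref{wr}, $(\psi/\psi^*)'=-h/(\psi^*)^2$ along $\So$. The right-hand side is holomorphic in $|z|>1$ and continuous up to $\So$, and its integral over $\So$ vanishes. Hence it has a primitive $\Phi$ in $|z|\ge1$ which equals $\psi/\psi^*$ on $\So$. By Morera's theorem, $\psi^*\Phi$ extends $\psi$ to an entire function. At infinity $\Phi'=O(|z|^{n-2})$, so $\psi=O(|z|^n)$, and $\psi$ is a polynomial of degree at most $n$. Its degree is exactly $n$, because $h_n=(1-n)a_n\overline{a_0}$.

It remains to count. The polynomials $z^{n-1}\psi$ and $z^{n-1}\psi^*$ have degree at most $d=2n-1$, and their Wronskian is $z^{2n-2}h(z)$. There are at most $\frac1d\binom{2d-2}{d-1}$ two-dimensional spaces of polynomials of degree at most $d$ whose Wronskian is proportional to a given non-zero polynomial \cite{eh,go}. Our space determines $\psi$ up to a factor, because $z^{n-1}\psi$ vanishes at $0$ while $z^{n-1}\psi^*$ takes there the value $\overline{a_n}\ne0$. By \eqref{wr} the factor is unimodular. So the space determines $u$, and the proof is complete.\qed

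\begin{example}\label{example}
Let $h=c-3\cos\theta-\cos2\theta$. Normalizing $a_0>0$, the system \eqref{alg} gives
$$\psi=\frac1{\sqrt{2r}}\Big(1+\frac32z+rz^2\Big),\qquad c=-\frac5{8r}-\frac{3r}2,\qquad r>0.$$
This polynomial has no zeros in $\Db$ exactly when $1/2<r<1$. Hence $h$ is a curvature if and only if
$$-\frac{17}8<c\le-\frac{\sqrt{15}}2,$$
and there are exactly two solutions when $-2<c<-\sqrt{15}/2$.

The function $h$ has two peaks of height $c+17/8$, in agreement with Theorem \ref{main}. Between them lies a local minimum at $\theta=\pi$, where $h=c+2$ and $\Lambda h=1$. At the other minimum $\Lambda h=-5$. So $M=2$ and $m=1$ for all $c>-2$, and solvability is lost at $c=-\sqrt{15}/2$ with no change in these data.
\end{example}

\end{document}
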